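\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\E{\mathbb{E}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\T{\mathbb{T}}
\newcommand\F{\mathbb{F}}
\newcommand\g{\mathfrak{g}}
\newcommand\n{\mathfrak{n}}
\newcommand\q{\mathfrak{q}}
\newcommand\kk{\mathfrak{k}}
\newcommand\eps{\varepsilon}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\ad{\operatorname{ad}}
\newcommand\poly{\operatorname{poly}}
\newcommand\Lip{{\operatorname{Lip}}}
\newcommand\ctr{\mathbin{\lrcorner}}

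\begin{document}

\title[The sharp exponent for orbits on nilmanifolds]{The sharp dimension
exponent for equidistribution on nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Green and Tao showed that a finite polynomial orbit on a nilmanifold is
$\delta$-equidistributed unless a character of size $\delta^{-O(1)}$ obstructs
it. By work of Leng, the exponent is polynomial in the dimension $m$. We show
that the true exponent for the size of the character is sublinear: in step $s$
and bounded degree it has order $m^{1-1/s}$.

For the lower central series filtration, and so for all linear orbits, we prove
the whole Green--Tao theorem with this exponent. For other filtrations we prove
it with characters of higher level admitted as obstructions, and we also obtain
a horizontal character of the sharp size, up to a multiplier for which our
bound is weaker. The proof uses the Kakeya maximal inequality over finite fields
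and quantitative non-divergence in the space of lattices.
\end{abstract}

\maketitle

\section{Introduction}

\textsc{Nilmanifolds and polynomial orbits.}
We use the terminology of \cite{GT}. Let $G$ be a connected, simply connected
nilpotent Lie group of dimension $m\geq1$ and step $s$, and let $\Gamma$ be a
lattice in $G$. A filtration $G_\bullet$ of degree $d$ is a chain of closed
connected subgroups $G=G_0=G_1\supseteq\dots\supseteq G_{d+1}=\{1\}$ with
$[G_i,G_j]\subseteq G_{i+j}$; necessarily $s\leq d$. The basic example is the
lower central series, which we denote by $(G_{(i)})$. The polynomial sequences
$g\in\poly(\Z,G_\bullet)$ are those with a Taylor expansion
\[ g(n)=g_0g_1^{n}g_2^{\binom n2}\cdots g_d^{\binom nd},\qquad g_i\in G_i. \]

A Mal'cev basis $X_1,\dots,X_m$ adapted to $G_\bullet$ is $Q$-rational if its
structure constants have height at most $Q$. It determines a right-invariant
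metric on $G$, and hence a metric on $G/\Gamma$ \cite[\S2]{GT}. The orbit
$(g(n)\Gamma)_{n\in[N]}$ is \emph{$\delta$-equidistributed} if
\[ \Big|\E_{n\in[N]}F(g(n)\Gamma)-\int_{G/\Gamma}F\Big|\leq\delta\|F\|_{\Lip} \]
for every Lipschitz $F$. A \emph{horizontal character} is a continuous
homomorphism $\eta:G\to\R$ with $\eta(\Gamma)\subseteq\Z$. Its size is
$|\eta|=\max_j|\eta(\exp X_j)|$. Finally, for
$\phi(n)=\sum_j\beta_j\binom nj$ we put
$\|\phi\|_{C^\infty[N]}=\max_{j\geq1}N^j\|\beta_j\|_{\R/\Z}$.

\textsc{Earlier quantitative results.}
Leibman \cite{Leibman} proved that horizontal characters are the only
obstructions to the equidistribution of an infinite polynomial orbit. Green and
Tao made this quantitative.

\begin{theorem}[Quantitative Leibman theorem {\cite[Theorem 2.9]{GT}}]\label{gt}
Let $0<\delta<1/2$, let $G/\Gamma$ have a $\frac1\delta$-rational Mal'cev basis
adapted to $G_\bullet$, and let $g\in\poly(\Z,G_\bullet)$. If
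$(g(n)\Gamma)_{n\in[N]}$ is not $\delta$-equidistributed, then some non-trivial
horizontal character satisfies
\[ |\eta|,\ \|\eta\circ g\|_{C^\infty[N]}\ll\delta^{-O_{m,d}(1)}. \]
\end{theorem}

Tao and Ter\"av\"ainen \cite[Appendix A]{TT} showed that the original argument
gives the exponent $\exp(m^{O_d(1)})$, and asked for polynomial dependence on
the dimension. Leng \cite{Leng} obtained the exponent $O_d(m^{O_d(1)})$, in a
stronger theorem about functions with a vertical frequency. Explicit rates for
special families of nilflows are due to Flaminio and Forni \cite{FF} and to Kim
\cite{Kim}. In the related problem of simultaneous small fractional parts of
polynomials, Maynard \cite{Maynard} found the correct dependence on the
dimension.

One might expect the exponent in Theorem \ref{gt} to be at least linear in $m$.
About $\delta^{-m}$ frequencies are needed to describe a Lipschitz function to
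accuracy $\delta$, and a proof which pigeonholes on them pays accordingly. It
turns out that this loss can be avoided.

\textsc{The new results.}
Throughout the paper we write
\begin{equation}\label{kappa}
\kappa:=(1+\dim[G,G])^{1-1/s}\leq m^{1-1/s}.
\end{equation}
The following notion is taken from \cite[Appendix A]{GTreg}.

\begin{definition}[Characters of level $i$]
An \emph{$i$-horizontal character} is a continuous homomorphism
$\eta:G_i\to\R$ which maps $\Gamma\cap G_i$ into $\Z$ and vanishes on $G_{i+1}$
and on $[G_j,G_{i-j}]$ for $1\leq j<i$. Its size $|\eta|$ is the maximum of
$|\eta(\exp X_l)|$ over those $l$ with $\exp X_l\in G_i$.
\end{definition}

\begin{theorem}[Main theorem]\label{main}
Under the hypotheses of Theorem \ref{gt}, if $(g(n)\Gamma)_{n\in[N]}$ is not
$\delta$-equidistributed, then there are $i\in[d]$ and a non-trivial
$i$-horizontal character $\eta$ with
\[ |\eta|,\ N^i\|\eta(g_i)\|_{\R/\Z}\ll_{m,d}\delta^{-O_d(\kappa)}. \]
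\end{theorem}

\begin{corollary}\label{cor}
Suppose that the basis is $\frac1\delta$-rational and adapted to the lower
central series, and that $(g(n)\Gamma)_{n\in[N]}$ is not
$\delta$-equidistributed.
\begin{enumerate}
\item[(i)] If $g$ has coefficients in the lower central series, for instance if
$g(n)=a^nx$, then some non-trivial horizontal character satisfies
\[ |\eta|,\ \|\eta\circ g\|_{C^\infty[N]}\ll_m\delta^{-O_s(\kappa)}. \]
\item[(ii)] If $g(n)=a_1^{p_1(n)}\cdots a_r^{p_r(n)}$ with polynomials $p_j$ of
degree at most $k$, then some non-trivial horizontal character satisfies
\[ |\eta|,\ N^k\|\partial^k(\eta\circ g)\|_{\R/\Z}
\ll_{m,k}\delta^{-O_{s,k}(\kappa)}. \]
\end{enumerate}
\end{corollary}

\begin{proof}
Use the filtration $G_i=G_{(\lceil i/k\rceil)}$, with $k=1$ in (i). Its
$k$-horizontal characters are the horizontal characters, and it has no
non-trivial characters of any other level.
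\end{proof}

For an arbitrary polynomial sequence we can also control all the coefficients
of $\eta\circ g$, provided that a multiplier is allowed.

\begin{theorem}[Size of the horizontal character]\label{height}
Suppose that the basis is $\frac1\delta$-rational and adapted to the lower
central series, and let $g$ be polynomial with respect to any filtration of
degree $d$. If $(g(n)\Gamma)_{n\in[N]}$ is not $\delta$-equidistributed, then
there are a non-trivial horizontal character $\eta$ and an integer $q\geq1$ with
\[ |\eta|\ll_m\delta^{-O_s(\kappa)}\qquad\text{and}\qquad
q,\ \|q\eta\circ g\|_{C^\infty[N]}\ll_{m,d}\delta^{-O_{m,d}(1)}. \]
\end{theorem}

\textsc{Sharpness.}
By a rational quotient of $G$ we mean its quotient by a connected normal
rational subgroup.

\begin{proposition}[Lower bound]\label{lower}
Fix $G/\Gamma$ and a Mal'cev basis. Let $G'$ be a rational quotient of $G$ of
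dimension $m'$, with $b=\dim G'/[G',G']\geq2$. For every small $\delta>0$ there
is $a\in G$ such that $(a^n\Gamma)_{n\in[N]}$ is not $\delta$-equidistributed
for any $N$, while every non-trivial horizontal character with $\eta(a)\in\Q$
has
\[ |\eta|\gg\delta^{-(m'-1)/(b-1)}. \]
The implied constant is independent of $\delta$.
\end{proposition}

For $g(n)=a^n$ and $N$ large enough, each of the preceding theorems produces a
horizontal character with $\eta(a)\in\Q$. The free $s$-step group on $b$
generators has dimension $m\asymp_s b^s$. Hence the order $m^{1-1/s}$ of the
exponent in the bounds for $|\eta|$ is best possible, for every $s$.

\textit{Example.} If $\dim[G,G]$ is bounded, as for tori and for the Heisenberg
groups of all dimensions, then the exponent does not depend on $m$. For linear
orbits in step two the worst exponent has order $\sqrt m$. In that case we in
fact determine the exponent of each individual nilmanifold, up to absolute
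constants: it is the largest value of $\dim G'/\dim(G'/[G',G'])$ over the
non-trivial rational quotients $G'$. See the end of \S\ref{sec-char}.

\textit{Remarks.} Two things are not proved here. First, for a general
filtration we do not know whether the second pair of bounds in Theorem
\ref{height} holds with exponent $O_d(\kappa)$. This would extend Corollary
\ref{cor}(i) to all polynomial sequences. Second, we do not estimate how the
multiplicative constants depend on $m$. Our results therefore do not replace
those of \cite{Leng} when $m$ grows with $1/\delta$.

\section{Precise set-up and plan of the proof}\label{sec-setup}

\textsc{Conventions.}
The letter $C$ denotes a positive constant depending only on $d$, which may
change from one occurrence to the next. Constants implied by $\ll$ and $O()$
may depend on $m$ and $d$. We fix an integer $K\asymp1/\delta$ with $K\delta$
sufficiently large in terms of $m$ and $d$, so that any such constant is
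absorbed by a factor $K$. Vectors, polynomials and multivectors are measured by
the Euclidean norm $|\cdot|$ of their coefficients. We write $\T=\R/\Z$.

By Lemma \ref{normalise}, in proving Theorem \ref{main} we may assume the
following. The group $G$ is its Lie algebra $\g=\R^m$ with the
Baker--Campbell--Hausdorff product, and $\Gamma=\Z^m$. The structure constants
are integers of size at most $K$, divisible by all denominators in the
Baker--Campbell--Hausdorff formula up to order $d$. Finally
$\g=V_1\oplus\dots\oplus V_d$ with coordinate subspaces $V_i$, and the Lie
algebra of $G_i$ is $\g_i=\bigoplus_{j\geq i}V_j$.

\textsc{The group of polynomials.}
Let
\[ P=\Big\{\sum_{j\geq0}t^jx_j:x_j\in\g_j\Big\},\qquad
P_k=\Big\{\sum_{j\geq0}t^jx_j:x_j\in\g_{j+k}\Big\}\quad(k\geq1). \]
These are nilpotent Lie algebras under the pointwise bracket, and hence groups
under the pointwise product. Each $P_k$ is normal in $P$. We have
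$[P_k,P_l]\subseteq P_{k+l}$ and $P_{d+1}=0$. Differentiation maps $P$ onto
$P_1$, and $P_k$ onto $P_{k+1}$. The elements with integer coefficients form a
subgroup $P_\Z$. Every $p\in P$ can be written as
\begin{equation}\label{reduce}
p=\eps\gamma,\qquad|\eps|\ll1,\quad\gamma\in P_\Z,
\end{equation}
with both factors in $P_1$ if $p\in P_1$. To see this, reduce the
$V_1,V_2,\dots$ components modulo $1$ in turn, multiplying on the right by
elements of $P_\Z$. The Taylor expansion shows that $g\in P$.

\textsc{The graded algebra.}
Let $\n$ be the space $\bigoplus V_i$ with the graded bracket, in which
$[x,y]$, for $x\in V_i$ and $y\in V_j$, is the $V_{i+j}$-component of the
bracket in $\g$. We also regard $\n$ as a group, with lattice $\Z^m$. Write
$\n^1=\n$ and $\n^{k+1}=[\n,\n^k]$. A non-zero iterated bracket of homogeneous
vectors in $\n$ is the lowest component of the same bracket in $\g$. Hence
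\begin{equation}\label{dims}
\n^{s+1}=0,\qquad\dim\n^2\leq\dim[G,G].
\end{equation}
Each $\n^k$ has a basis of homogeneous integer vectors of norm at most $K^C$,
consisting of brackets of coordinate vectors.

For $p\in P$, let $\bar p$ be the sum over $i\geq1$ of the $V_i$-components of
the coefficients of $t^i$. The map $p\mapsto\bar p$ is a homomorphism $P\to\n$
with kernel $P_1$. Write $\bar g=\sum\alpha_i$ with $\alpha_i\in V_i$.

A linear functional $\eta\in V_i^*$, extended by zero on the other $V_j$, which
has integer coefficients and vanishes on $\n^2$ defines an $i$-horizontal
character. The Taylor expansion gives $\eta(g_i)=i!\,\eta(\alpha_i)$. We call
such an $\eta$ an \emph{$R$-obstruction} if
\[ 0<|\eta|\leq R,\qquad\|\eta(\alpha_i)\|_{\R/\Z}\leq R/N^i. \]
Multiplying $g$ on the right by an element of $P_\Z$ changes neither the orbit
nor the obstructions. We therefore assume that $|g|\ll1$.

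\textsc{Velocities.}
Working in $\n$, put
\[ a(t)=\sum_it^i\alpha_i,\qquad
\omega(t)=a(t)^{-1}a'(t)=\sum_{j\geq0}\frac{(-\ad a(t))^j}{(j+1)!}\,a'(t). \]
For each integer $h\geq1$ choose a factorisation $g(ht)=\eps_h(t)\gamma_h(t)$
as in \eqref{reduce}. Then $a(h)=\bar\eps_h\bar\gamma_h$. We define
\[ Y_h:=\Ad(\bar\gamma_h)\,\omega(h)\in\R^m. \]
This is the velocity of the curve $a$ at time $h$, read in a fundamental domain.

\begin{definition}
A vector $Y\in\R^m$ is \emph{$(L,N)$-generic} if
$\|\lambda\cdot Y\|_{\R/\Z}>L/N$ for all $\lambda\in\Z^m$ with
$0<|\lambda|\leq L$.
\end{definition}

\begin{proposition}[One generic velocity suffices]\label{lift}
There is $C_1=C_1(d)\geq1$ with the following property. Let $L=K^{C_1}$, and
suppose that $Y_h$ is $(L,N)$-generic for some integer $1\leq h\leq N/L$. Then
\[ \Big|\E_{n\in[N]}F(g(n)\Gamma)-\int F\Big|\leq\frac1K \]
whenever $|F|\leq1$ and $|F(vx)-F(x)|\leq K|v|$ for all $v\in G$,
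$x\in G/\Gamma$.
\end{proposition}

\begin{proposition}[Existence of a generic velocity]\label{velocity}
Let $L\geq K$. If $Y_h$ is not $(L,N)$-generic for any integer
$1\leq h\leq N/L$, then there is an $L^{C\kappa}$-obstruction.
\end{proposition}

Theorem \ref{main} follows at once from these two propositions and Lemma
\ref{normalise}.

\textsc{A guide to the argument.}
Proposition \ref{lift} is proved in \S\S\ref{sec-tori}--\ref{sec-lift}. We use
the shift on a space of polynomials, following Furstenberg \cite{Furst} and
Leibman \cite{Leibman}, and a shearing argument in the spirit of Parry
\cite{Parry}. Shearing gives an $L^2$ bound on each fibre, whereas we need a
bound at every point of most fibres. A Sobolev inequality would cost a factor
$\delta^{-O(m)}$ here. We use a Kakeya maximal inequality instead, which costs
$\delta^{-O(1)}$. The pairing of an $L^2$ gain with a Kakeya bound goes back to
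Bourgain \cite{Bourgain}, and Dhar and Dvir \cite{DD} used finite field Kakeya
bounds for a similar purpose in linear hashing.

Proposition \ref{velocity} is proved in \S\S\ref{sec-nondiv}--\ref{sec-char}.
The relation satisfied by $Y_h$ depends on $h$, and we cannot afford to
pigeonhole on it. The non-divergence theorem of Kleinbock and Margulis
\cite{KM} replaces these relations by one rational subspace, and linear algebra
extracts a character from that subspace.

\section{Two estimates on tori}\label{sec-tori}

\begin{lemma}[Kronecker's theorem by transference]\label{kron}
Let $B,L\geq1$ and let $Y$ be $(L,N)$-generic. If $F$ is a $B$-Lipschitz
function on $\T^m$ with $|F|\leq1$, then
$|\E_{n\in[N]}F(nY)-\int F|\ll B/L$.
\end{lemma}

\begin{proof}
The lattice $\{(Lj/N,L(jY+k)):j\in\Z,\ k\in\Z^m\}$ has dual
\[ \{(N(l-\lambda\cdot Y)/L,\lambda/L):l\in\Z,\ \lambda\in\Z^m\}. \]
By hypothesis, which in particular forces $N>L$, every non-zero dual vector is
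longer than $1$. By transference, the first lattice has covering radius $O(1)$.
So every $z\in\T^m$ is within $O(1/L)$ of some $jY$ with $|j|\ll N/L$. It
follows that $\E_nF(nY)=\E_nF(nY+z)+O(B/L)$. Now integrate over $z$.
\end{proof}

For the next lemma we need the Kakeya maximal inequality of Ellenberg, Oberlin
and Tao \cite[Theorem 1.3]{EOT}, which rests on Dvir's polynomial method
\cite{Dvir}. For indicator functions it says the following. If
$E\subseteq\F_p^{n+1}$, and in each of $M$ directions some line contains at
least $\tau p$ points of $E$, then
\begin{equation}\label{eot}
M\ll_n\tau^{-(n+1)}|E|/p.
\end{equation}

\begin{lemma}[A Kakeya inequality for progressions]\label{kakeya}
Let $B\geq2$ be an integer and let $I=8B^3$. Let
$\phi_1,\dots,\phi_I:\T^n\to[0,1]$ be $B$-Lipschitz for the $\ell^\infty$
metric. Then
\[ \int_{\T^n}\sup_{z\in\T^n}\E_{t\in[I]}\phi_t(z+tw)\,dw
\leq\frac2B+O_n\Big(B^2\sum_{t\in[I]}\int\phi_t\Big). \]
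\end{lemma}

\begin{proof}
Put $X=8B^2$ and $S_t=\{\phi_t\geq1/B\}$. Let $W$ be the set of $w$ for which,
for some $z$, the set $\mathcal A=\{t\in[I]:z+tw\in S_t\}$ has at least $X$
elements. Outside $W$ the integrand is at most $2/B$, so it suffices to bound
the measure of $W$.

We first argue as in the larger sieve \cite{Gall}. Let $\mathcal P$ be the set
of primes in $(X,2X]$. Since $I<X^2$, a non-zero difference of two elements of
$\mathcal A$ has at most one factor in $\mathcal P$. If
$|\mathcal A|\geq X$, then for some $p\in\mathcal P$ the number of pairs in
$\mathcal A^2$ congruent modulo $p$ is therefore at most
\[ |\mathcal A|+|\mathcal A|^2/|\mathcal P|\leq2|\mathcal A|^2/|\mathcal P|. \]
By Cauchy--Schwarz, $\mathcal A$ meets at least $|\mathcal P|/2\gg p/\log B$
classes modulo $p$. Let $W_p$ be the set of $w$ for which this last statement
holds for some $z$. Then $W\subseteq\bigcup_pW_p$.

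Fix $p\in\mathcal P$ and $w_0\in\T^n$. Let $E\subseteq\F_p\times\F_p^n$ consist
of the points $(t\bmod p,x)$ for which $t\in[I]$ and $x/p+tw_0$ is within $1/p$
of $S_t$. For fixed $t$, the open cubes of side $1/p$ centred at these points
$x/p+tw_0$ are disjoint, and $\phi_t\geq1/(2B)$ on them. Hence
\[ |E|\leq2Bp^n\sum_t\int\phi_t. \]
Suppose that $v\in\F_p^n$ and $w_0+v/p\in W_p$. Round the corresponding $z$ to
a point $x/p$. Then the line $\{(t,x+tv):t\in\F_p\}$ contains $\gg p/\log B$
points of $E$. By \eqref{eot}, the proportion of such $v$ is
\[ \ll_n\frac{B(\log B)^{n+1}}p\sum_t\int\phi_t. \]
Averaging over $w_0$ gives the same bound for the measure of $W_p$. Summing
over $p\in\mathcal P$ completes the proof.
\end{proof}

\section{Lifting equidistribution}\label{sec-lift}

In this section we prove Proposition \ref{lift}. Fix $h$ as in that
proposition, and write $\eps=\eps_h$ and $\gamma=\gamma_h$.

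The shift $(\sigma p)(t)=p(t+1)$ is an automorphism of $P$ which preserves
$P_\Z$ and acts trivially on $P/P_1$. It therefore acts on the compact space
\[ M:=P_1\eps P_\Z/P_\Z, \]
and preserves the unique $P_1$-invariant probability measure $\nu$ on $M$. The
polynomials $p_n(t)=g(ht+n)$ are all congruent to $\eps\gamma$ modulo $P_1$, so
they define points of $M$. Let $\mu$ be the average of the point masses at
$p_1,\dots,p_N$. Since $\sigma p_n=p_{n+h}$ and $h\leq N/L$, we have
\begin{equation}\label{inv}
|\mu(f\circ\sigma^j)-\mu(f)|\leq2|j|\,\|f\|_\infty/L.
\end{equation}

Call a function $f$ on $M$ \emph{$B$-Lipschitz} if $|f(vx)-f(x)|\leq B|v|$ for
all $v\in P_1$ and $x\in M$. Let $\mathcal E_k(B)$ be the assertion that
\[ |\mu(F)-\nu(F)|\leq1/B \]
for every $P_{k+1}$-invariant $B$-Lipschitz function $F$ with $|F|\leq1$.
Evaluation at $t=0$ maps $P_1$ onto $G$. It therefore maps $M$ onto $G/\Gamma$,
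carrying $\nu$ to Haar measure and $p_n$ to $g(n)\Gamma$. So it is enough to
prove $\mathcal E_d(K)$. This follows from the next lemma and $d-1$
applications of the one after it.

\begin{lemma}[The first layer]
If $B\geq K$ and $L\geq B^C$, then $\mathcal E_1(B)$ holds.
\end{lemma}

\begin{proof}
Identify the abelian group $P_1/P_2$ with $\n=\R^m$ by sending $t^{i-1}x$ to
$x$ for $x\in V_i$. Then $p\in P$ acts on it by $\Ad(\bar p)$. Real shifts act
trivially on $P_1/P_2$, so the class of $g(t)^{-1}g(t+\tau)$ is additive in
$\tau$. It thus equals $\tau$ times the class of $g^{-1}g'$. Substituting $ht$
for $t$, we find that $p_0^{-1}p_n$ has class $n\omega(h)$. Consequently
$p_n=\eps y_n\gamma$, where $y_n=\gamma p_0^{-1}p_n\gamma^{-1}\in P_1$ has class
$nY_h$.

If $F$ is $P_2$-invariant and $B$-Lipschitz, then $y\mapsto F(\eps yP_\Z)$
descends to a $K^CB$-Lipschitz function on $\T^m$ with mean $\nu(F)$. Apply
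Lemma \ref{kron}.
\end{proof}

\begin{lemma}[The inductive step]
Let $1\leq k<d$ and $B\geq K$. For a suitable $C$, if $L\geq B^C$ and
$\mathcal E_k(B^C)$ holds, then $\mathcal E_{k+1}(B)$ holds.
\end{lemma}

\begin{proof}
All functions in this proof are $P_{k+2}$-invariant, so we work in
$P_{k+2}\backslash M$. Let $\R^n$ be the coordinate complement of $P_{k+2}$ in
$P_{k+1}$. For $z\in\R^n$ put
\[ z\bullet x=(\Ad(\eps)z)\,x. \]
Since $P_{k+1}$ is central in $P_1$ modulo $P_{k+2}$, this sends $\eps yP_\Z$,
for $y\in P_1$, to $\eps yzP_\Z$. We obtain an action of $\T^n$ whose orbits
are those of $P_{k+1}$. It preserves $\nu$ and commutes with $P_1$ and with
$\sigma$.

Let $F$ be as in $\mathcal E_{k+1}(B)$, and let $F_0$ be its average under
$\T^n$. The hypothesis applies directly to $F_0$. The function $f=(F-F_0)/2$ is
$B$-Lipschitz, bounded by $1$, and has mean zero on every $\T^n$-orbit. It
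remains to show that $\mu(f)\ll B^{-2}$.

\emph{Shearing.} For $w\in[0,1)^n$ let $u_w\in P_k$ be the antiderivative of
$\Ad(\eps)w$ which vanishes at $0$. Then $|u_w|\leq K^C$. For $u\in P_k$ we
have $\sigma^ju\equiv u+ju'$ modulo $P_{k+2}$. Hence, for integers $T\neq0$
and $t$,
\begin{equation}\label{shear}
\sigma^{Tt}\big((u_w/T)\,x\big)=(u_w/T)\big(tw\bullet\sigma^{Tt}x\big).
\end{equation}

\emph{An $L^2$ bound.} In the integral
$\int f(\sigma^Tx)\overline{f(x)}\,d\nu$, replace $x$ by $(u_w/T)x$ and average
over $w$. By \eqref{shear} with $t=1$, the integral equals
\[ \iint f(w\bullet\sigma^Tx)\overline{f(x)}\,dw\,d\nu+O(B^C/|T|)
=O(B^C/|T|). \]
So for any integer $J\geq1$ the function $f_1=\E_{j\in[J]}f\circ\sigma^j$
satisfies
\begin{equation}\label{l2}
\|f_1\|_{L^2(\nu)}\leq B^CJ^{-1/4}.
\end{equation}
This function is $B^CJ^d$-Lipschitz. Because $\sigma$ commutes with $\T^n$, the
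functions $z\mapsto f_1(z\bullet x)$ are $B_1$-Lipschitz for the $\ell^\infty$
metric, where $B_1$ is an integer with $B^2\leq B_1\leq B^C$ that does not
depend on $J$.

\emph{A bound on whole fibres.} Put $I=8B_1^3$. For an integer $T\geq1$ define
\[ \Phi(x)=\sup_{z\in\T^n}\E_{t\in[I]}|f_1(z\bullet\sigma^{Tt}x)|. \]
Again replace $x$ by $(u_w/T)x$, use \eqref{shear}, and average over $w$. This
gives
\[ \nu(\Phi)\leq\iint\sup_z\E_{t\in[I]}
\big|f_1\big((z+tw)\bullet\sigma^{Tt}x\big)\big|\,dw\,d\nu(x)+B^CJ^d/T. \]
For each $x$ apply Lemma \ref{kakeya} to the functions
$\phi_t(z)=|f_1(z\bullet\sigma^{Tt}x)|$. After integrating in $x$ we get
\[ \nu(\Phi)\ll B_1^{-1}+B_1^5\|f_1\|_{L^1(\nu)}+B^CJ^d/T. \]
By \eqref{l2} we may choose first $J$ and then $T$, both at most $B^C$, so that
$\nu(\Phi)\ll B^{-2}$.

With these choices $\Phi$ is $B^C$-Lipschitz. It is also $P_{k+1}$-invariant
and bounded by $1$. The hypothesis thus yields $\mu(\Phi)\ll B^{-2}$. Finally,
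by \eqref{inv},
\[ |\mu(f)|\leq\big|\mu(\E_{t\in[I]}f_1\circ\sigma^{Tt})\big|+\frac{2(J+TI)}L
\leq\mu(\Phi)+\frac{2(J+TI)}L\ll B^{-2}.\qedhere \]
\end{proof}

\section{From many relations to one subspace}\label{sec-nondiv}

We now begin the proof of Proposition \ref{velocity}. Short orbits are handled
by Minkowski's theorem alone.

\begin{lemma}[Short orbits]\label{short}
Let $C_2=C_2(d)$ be any constant. If $N\leq L^{C_2m}$, then there is an
$L^{C\kappa}$-obstruction.
\end{lemma}

\begin{proof}
Put $b=m-\dim\n^2$. The algebra $\n$ is generated by $b$ elements, so
$\dim\n^2\leq sb^s$. With \eqref{dims} this gives $m/b\leq3\kappa$.

For some $i$, the integer functionals $\eta\in V_i^*$ vanishing on $\n^2$ form
a lattice $\Lambda$ of rank at least $b/d$. Its covolume is the height of
$\n^2\cap V_i$, which is at most $K^{Cm}$. The lattice of pairs
$(\eta,N^i(\eta(\alpha_i)+l))$, with $\eta\in\Lambda$ and $l\in\Z$, has
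covolume at most $K^{Cm}N^d$. So both lattices contain a non-zero vector of
length at most $R=L^{Cm/b}$. If the second vector has $\eta\neq0$, then $\eta$
is an $R$-obstruction. Otherwise $N^i\leq R$, and the first vector is an
$R$-obstruction.
\end{proof}

Put $H=\lfloor N/L\rfloor$. Taking $C_2$ large, we may assume from now on that
\begin{equation}\label{Hlarge}
H\text{ exceeds each of the quantities }L^{Cm}\text{ that arise below.}
\end{equation}
Let $E_0=\n^*\oplus\R$, with its standard lattice. Define linear maps of $E_0$
by
\[ A_h(r,l)=\big(r\circ\Ad(a(h))^{-1},\ H(r(\omega(h))+l)\big). \]
Suppose that $\lambda$ witnesses that $Y_h$ is not generic. Then
$r_h=\lambda\circ\Ad(\bar\gamma_h)$ is a non-zero integer functional with
\[ r_h\circ\Ad(a(h))^{-1}=\lambda\circ\Ad(\bar\eps_h)^{-1},\qquad
r_h(\omega(h))=\lambda\cdot Y_h. \]
So the hypothesis of Proposition \ref{velocity} provides non-zero integer
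vectors $(r_h,l_h)$ with
\begin{equation}\label{rel}
|A_h(r_h,l_h)|\leq L^C\qquad(h\in[H]).
\end{equation}
Let $\Delta_h$ be the dilation of $E_0$ which multiplies $V_i^*$ by $h^{-i}$
and $\R$ by $h^{-1}$. For a rational subspace $W$, write $W_\Z$ for its lattice
of integer points and $w_W$ for the exterior product of a basis of $W_\Z$.

\begin{proposition}[A subspace of relations]\label{subspace}
There is a rational subspace $W_1\subseteq E_0$, of dimension $D\geq1$ and not
containing $(0,1)$, with the following property. For every $h\in[H]$, if
$W_h=\Delta_hW_1$, then the lattice $A_h(W_h)_\Z$ has covolume at most $L^{CD}$.
\end{proposition}

We shall use the following case of \cite[Theorem 5.2]{KM}.

\begin{theorem}[Quantitative non-divergence]\label{km}
For $h\in\R$ let $M_h$ be an injective linear map from $\R^n$ to a Euclidean
space, with entries that are polynomials in $h$ of degree at most $k$. Suppose
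that $\sup_{0\leq h\leq H}|M_hw_W|\geq c>0$ for every non-zero rational
subspace $W$. Then for $0<\tau<1$ the set of $h\in[0,H]$ for which $M_h\Z^n$
has a non-zero vector of length at most $\tau$ has measure
$O_{n,k,c}(\tau^\beta H)$, where $\beta=\beta(n,k)>0$.
\end{theorem}

To obtain this form, apply the cited theorem to the square matrices
$(M_h^*M_h)^{1/2}$. They give the same lengths and covolumes, and the squares
of these are polynomials in $h$.

The theorem cannot be applied to $A_h$ directly, because \eqref{rel} need not
persist when $h$ moves off the integers. We first enlarge the space so that it
does.

\textsc{The enlarged space.}
Let
\[ \q=\bigoplus_{0\leq j<i\leq d}t^jV_i\subseteq\n[t]. \]
This is the analogue of $P_1$ for the algebra $\n$. Give $t^jV_i$ and its dual
the \emph{weight} $i-j$. Then $\omega\in\q$ has weight $1$. The operators
\[ (S_hy)(t)=\Ad\big(a(t)^{-1}a(t-h)\big)\,y(t-h)\qquad(h\in\R) \]
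form a one-parameter group on $\q$. Thus $S_h=\exp(-h\mathcal D)$, where
$\mathcal D=\frac d{dt}+\ad\omega$ raises weight by exactly $1$ and has norm at
most $K^C$. The operator $S_h$ maps $\kk_0$ onto $\kk_h$, where
$\kk_h=\{y\in\q:y(h)=0\}$.

Let $E=\q^*\oplus\R$, the last summand having weight $1$. Define
$\tilde A_h:E\to E$ and $\iota_h:E_0\to E$ by
\[ \tilde A_h(\rho,l)=\big(\rho\circ S_h,\ H(\rho(\omega)+l)\big),\qquad
\iota_h(r,l)=\big(y\mapsto r(y(h)),\ l\big). \]
The image of $\iota_h$ is the annihilator of $\kk_h$, the map $\iota_0$ is an
isometry, and
\begin{equation}\label{intertwine}
\tilde A_h\iota_h=\iota_0A_h.
\end{equation}
Put $x_h=\iota_h(r_h,l_h)$, a non-zero integer vector. By \eqref{rel},
\eqref{intertwine} and the group property of $S_h$,
\begin{equation}\label{relcont}
|\tilde A_{h'}x_h|\leq L^C\qquad(h\in[H],\ h-1\leq h'\leq h).
\end{equation}
For a rational subspace $U\subseteq E$ put
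$\|U\|=\sup_{0\leq h\leq H}|\tilde A_hw_U|$, with the value $1$ for $U=0$.

\begin{lemma}\label{findU}
There is a non-zero subspace $U$, spanned by some of the vectors $x_h$, with
$\|U\|\leq L^{C\dim U}$.
\end{lemma}

\begin{proof}
Consider the subspaces $U$ which are spanned by some of the $x_h$ and contain
$x_h$ for at least $2^{\dim U-\dim E}H$ values of $h\in[H]$. The span of all
the $x_h$ is one of them. Choose one of least dimension. Then for every proper
subspace $U_*\subset U$ we have $x_h\in U\setminus U_*$ for $\gg H$ values
of $h$.

Let $L_1$ be $K$ times the bound in \eqref{relcont}. Choose a rational subspace
$U_*\subseteq U$ which minimises $\|U_*\|/L_1^{\dim U_*}$; thresholds that are
exponential in the rank appear also in \cite{Kl}. The minimum is at most $1$,
so it suffices to show that $U_*=U$.

Suppose not. On $U/U_*$, with the quotient lattice, define
\[ M_hx=\frac{\tilde A_h(x\wedge w_{U_*})}{L_1\|U_*\|}. \]
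If $W/U_*$ is a rational subspace of dimension $j\geq1$, then
\[ |M_hw_{W/U_*}|
=\frac{|\tilde A_hw_W|\,|\tilde A_hw_{U_*}|^{j-1}}{(L_1\|U_*\|)^j}. \]
For polynomials of bounded degree on an interval, the supremum of a product is
comparable to the product of the suprema. So the supremum of this expression
over $[0,H]$ is $\gg\|W\|/(L_1^j\|U_*\|)\geq1$, and Theorem \ref{km} applies.
On the other hand, \eqref{relcont} gives a non-zero lattice vector of length at
most $1/K$ for a set of $h$ of measure $\gg H$. This is impossible for
large $K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{subspace}]
Take $U$ from Lemma \ref{findU} and put $u=\dim U\leq dm+1$. Let $U_k$ consist
of the weight $k$ components of those vectors in $U$ which have no component of
higher weight. Put $U'=\bigoplus_kU_k$, a rational subspace of dimension $u$,
and define
\[ W_h=\iota_h^{-1}(U')\qquad(h=0,1,\dots,H). \]
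For $h\geq1$, the map $\iota_h\Delta_h$ is $\iota_1$ followed by the dilation
which multiplies weight $k$ by $h^{-k}$. Since $U'$ is graded, we have
$W_h=\Delta_hW_1$.

\emph{Step 1: $\|U'\|\leq L^{Cu}$.} The component of $w_U$ of highest weight is
a non-zero integer multiple of $w_{U'}$. On $\bigwedge^uE$ we can write
$\tilde A_h=\sum_jh^jQ_j$, where $Q_j$ lowers weight by exactly $j$. Hence
\[ H^j|Q_jw_{U'}|\leq H^j|Q_jw_U|\ll\|U\|, \]
which gives the claim. If $U'$ contained $(0,1)$ we would have
$|\tilde A_0w_{U'}|\geq H$. By \eqref{Hlarge} it does not, and so neither
does $W_1$.

\emph{Step 2: $u\leq C\dim W_0$.} Let $\Sigma_i\subseteq V_i^*$ be the span of
the $V_i^*$-components of those $r_h$ for which $x_h\in U$. This is the
projection of $U$ to $(t^0V_i)^*$, which has weight $i$. Therefore
$\dim\Sigma_i\leq\sum_{k\geq i}\dim U_k$.

The $(t^jV_i)^*$-component of $x_h$ is $h^j$ times its $(t^0V_i)^*$-component.
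So the $(t^jV_i)^*$-component of any vector of $U$, and hence of any vector of
$U_k$, lies in a copy of $\Sigma_i$. A vector of $U_k$ lies in $\iota_0E_0$
exactly when its components with $j\geq1$ vanish, and these have $i>k$. Thus
\[ \dim U_k\leq\dim(U_k\cap\iota_0E_0)+d\sum_{l>k}\dim U_l. \]
Since $\dim W_0=\sum_k\dim(U_k\cap\iota_0E_0)$, the claim follows by downward
induction on $k$.

\emph{Step 3: $\dim W_1\geq\dim W_0$.} The space $U'$ projects injectively onto
a subspace $\bar U\subseteq\q^*$. Let $\bar w\in\bigwedge^u\q^*$ be the
projection of $w_{U'}$. The codimension of $\iota_hW_h$ in $U'$ is the rank of
the pairing between $\bar U$ and $\kk_h$. Let $j$ be this rank for $h=0$. We
must show that it is at most $j$ for $h=1$.

Let $y$ be an exterior product of $j+1$ vectors from the basis of $\kk_1$
formed by the multiples $(t-1)^ie$ of coordinate vectors $e$. Then
$S_1^{-1}y\in\bigwedge^{j+1}\kk_0$, so the contraction $S_1^{-1}y\ctr\bar w$
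vanishes. Consequently
\[ S_1^*(y\ctr\bar w)=S_1^{-1}y\ctr(S_1^*\bar w-\bar w). \]
By Step 1, the polynomial $h\mapsto S_h^*\bar w$ is bounded by $L^{Cu}$ on
$[0,H]$. Hence $|S_1^*\bar w-\bar w|\leq L^{Cu}/H$, and so
$|y\ctr\bar w|\leq L^{Cu}/H<1$. As $y\ctr\bar w$ has integer coordinates, it is
zero. This proves the bound on the rank.

Steps 2 and 3 show that $D=\dim W_1$ satisfies $1\leq u\leq CD$.

\emph{Step 4: covolumes.} Fix $h\in[H]$. We claim that if $x=(\rho,l)\in E$ is
an integer vector outside $\iota_hE_0$, then $\tilde A_hx$ is at distance at
least $K^{-C}$ from $\iota_0E_0$.

As in \eqref{reduce}, write $a(t)^{-1}a(t+h)=\eps'(t)\gamma'(t)$ in $\q$, with
$\eps'$ bounded and $\gamma'$ integral. Let $y_0$ run over the monomial basis
of the ideal $\kk_0$, and put $y=\Ad(\eps')y_0$. These vectors span $\kk_0$ and
have norm at most $K^C$. Moreover
\[ (S_hy)(t+h)=\Ad(\gamma'(t))^{-1}y_0(t), \]
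so the vectors $S_hy$ are integral. They span $\kk_h$, on which $\rho$ does not
vanish. Hence $|\rho(S_hy)|\geq1$ for one of them. Since $\iota_0E_0$
annihilates $y$, the claim follows.

By \eqref{intertwine}, the lattice $\tilde A_hU'_\Z$ meets $\iota_0E_0$ in
$\iota_0A_h(W_h)_\Z$. By the claim, the quotient lattice has covolume at least
$K^{-Cu}$. So $A_h(W_h)_\Z$ has covolume at most $K^{Cu}\|U'\|\leq L^{CD}$.
\end{proof}

\section{From the subspace to a character}\label{sec-char}

The next lemma is the source of the exponent $1-1/s$.

\begin{lemma}[Multilinear forms of small rank]\label{multi}
Let $T$ be a space of $k$-linear forms on a finite-dimensional real vector
space $V$. Suppose that, whenever all but one of the $k$ arguments are fixed,
the resulting linear map $T\to V^*$ has rank at most $r$. Then
$\dim T\leq(2kr)^k$.
\end{lemma}

\begin{proof}
Let $j\leq kr$ be the maximal rank of the derivative of the evaluation map
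$\Pi:V^k\to T^*$. If $j=0$ then $T=0$. Otherwise take a point where the rank is
$j$, and a $j$-dimensional affine subspace $Z$ through it which is transverse
to the kernel of the derivative. By the constant rank theorem, $\Pi(Z)$
contains the image of a neighbourhood of that point. A form in $T$ which
vanishes on $Z$ therefore vanishes on an open set, and is zero. So $T$ embeds
in the polynomials of degree at most $k$ on $Z$, whence
$\dim T\leq\binom{j+k}k\leq(2j)^k$.
\end{proof}

\textsc{The layers of the subspace.}
Take $W_1$ from Proposition \ref{subspace}. Only the values $h=1$ and $h=H$ will
be used. The first supplies integrality, and the second supplies smallness. For
these two values put
\[ W_h^k=\{(r,l)\in W_h:r\text{ vanishes on }\n^{k+1}\}. \]
Then $W_h^0=0$ and $W_h^s=W_h$. For $1\leq k\leq s$, restriction of $r$ to
$\n^k$ identifies $W_h^k/W_h^{k-1}$ with a subspace $T_{k,h}\subseteq(\n^k)^*$.
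Let $\Lambda_{k,h}\subseteq T_{k,h}$ be the image of the integer points. Give
$T_{k,h}$ the Euclidean norm
\[ \|\xi\|_h=\min\{|A_h(r,l)|:(r,l)\in W_h^k,\ r|_{\n^k}=\xi\}. \]
For such $r$ the functional $r\circ\Ad(a(h))^{-1}$ also restricts to $\xi$. So
\begin{equation}\label{xibound}
|\xi(y)|\leq\|\xi\|_h\,|y|\qquad(y\in\n^k).
\end{equation}

Fix a basis of $\n^k$ consisting of homogeneous integer vectors of norm at most
$K^C$, and use evaluation on it as coordinates on $(\n^k)^*$. Elements of
$\Lambda_{k,h}$ have integer coordinates, and the coordinate norm satisfies
$|\xi|\leq K^C\|\xi\|_h$. So each $\Lambda_{k,h}$ has covolume at least
$K^{-CD}$ for $\|\cdot\|_h$. The product of these covolumes over $k$ is the
covolume of $A_h(W_h)_\Z$. We deduce that
\begin{equation}\label{layer}
\Lambda_{k,h}\text{ has covolume at most }L^{CD}
\text{ for both }\|\cdot\|_h\text{ and }|\cdot|.
\end{equation}

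In particular, both $T_{k,1}$ and its dilate $T_{k,H}$ have height at most
$L^{CD}$. If two non-zero Pl\"ucker coordinates of $T_{k,1}$ had different
total degrees, the dilation would change their ratio by a factor of at least
$H$, contradicting \eqref{Hlarge}. Hence $T_{k,1}$ is graded and equals
$T_{k,H}$. We call this space $T_k$, and write $T_k^\perp\subseteq\n^k$ for its
annihilator. Note that $D=\sum_k\dim T_k$.

\textsc{Short vectors.}
Let $B=L^\theta$, where $\theta\geq1$ will be chosen later. Call a non-zero
$\xi\in T_k$ \emph{short} if it is homogeneous, lies in $\Lambda_{k,1}$, and
has $\|\xi\|_H\leq B$. Call $y\in T_k^\perp$ \emph{short} if it is a
homogeneous integer vector with $|y|\leq K^CB$.

\begin{lemma}\label{shortspan}
The short vectors span subspaces of codimension at most $\ell:=C_3D/\theta$ in
$T_k$ and in $T_k^\perp$, where $C_3=C_3(d)$.
\end{lemma}

\begin{proof}
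Let $\Lambda$ be the lattice of all points of $T_k$ with integer coordinates,
and let $\Lambda^{(i)}$ be its part of degree $i$. By \eqref{layer} for $h=H$,
the covolume of $\Lambda$ for $\|\cdot\|_H$ is at most $L^{CD}$. The same holds
for $\Lambda^{(i)}$, because non-zero vectors of $\Lambda/\Lambda^{(i)}$ have
length at least $K^{-C}$. By \eqref{layer} for $h=1$, the index of
$\Lambda_{k,1}$ in $\Lambda$ is at most $L^{CD}$.

It follows that $\Lambda_{k,1}\cap\Lambda^{(i)}$ has covolume at most $L^{CD}$
for $\|\cdot\|_H$. It has rank at most $D$, and its non-zero vectors have
length at least $K^{-C}$. By Minkowski's second theorem, at most $CD/\theta$ of
its successive minima exceed $B$. Summing over $i$ gives the claim for $T_k$.

In the coordinates given by the chosen basis of $\n^k$, the space $T_k^\perp$
has the same height as $T_k$. So its integer points have at most $CD/\theta$
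successive minima exceeding $B$. The homogeneous components of the vectors
realising the other minima are short.
\end{proof}

\begin{lemma}\label{getchar}
Suppose that there is no $L^CB^2$-obstruction. Then $T_1$ contains no short
vector. Furthermore, if $k\geq2$, and $\xi\in T_k$ and $y\in T_{k-1}^\perp$ are
short, then $\xi([x,y])=0$ for all $x\in\n$.
\end{lemma}

\begin{proof}
Let $\xi\in T_k$ be short, of degree $i$. Lift it to an integer vector
$(r,l)\in W_1^k$. Then $(r',l')=H^i\Delta_H(r,l)$ is a lift of $\xi$ to $W_H^k$.

Suppose first that $k=1$. Then lifts are unique, and $r'=r=\xi$ is an element
of $V_i^*$ vanishing on $\n^2$. We have $r(\omega(H))=iH^{i-1}r(\alpha_i)$, so
the last coordinate of $A_H(r',l')$ is $H^i(ir(\alpha_i)+l)$. This is at most
$B$ in absolute value, and $|r|\leq B$ by \eqref{xibound}. As $H\geq N/(2L)$,
the functional $ir$ is an $L^CB$-obstruction, contrary to assumption.

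Now let $k\geq2$, and let $y\in T_{k-1}^\perp$ be short, of degree $j$. Put
$\eta(x)=\xi([x,y])$. This functional has integer coefficients and is supported
in degree $i-j$. It vanishes on $\n^2$, because $\eta(x)=r([x,y])$ and
$[\n^2,y]\subseteq\n^{k+1}$. By \eqref{xibound} we have $|\eta|\leq K^CB^2$.
Suppose that $\eta\neq0$, so that $i>j$. Then
\[ r'\big(\Ad(a(H))^{-1}y\big)=r'(y)-\xi([a(H),y])
=H^{i-j}\big(r(y)-\eta(\alpha_{i-j})\big). \]
The left side is unchanged when an element of $W_H^{k-1}$ is added to
$(r',l')$, since such an element annihilates both $y$ and $\n^k$. Its absolute
value is therefore at most $\|\xi\|_H|y|\leq K^CB^2$. Since $r(y)\in\Z$, we see
that $\eta$ is an $L^CB^2$-obstruction, again contrary to assumption.
\end{proof}

\begin{proof}[Proof of Proposition \ref{velocity}]
Take $\theta=C_4\kappa$, with $C_4=C_4(d)$ large. The constants below do not
depend on $C_4$. Suppose that there is no $L^CB^2$-obstruction.

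Lemmas \ref{shortspan} and \ref{getchar} give $\dim T_1\leq\ell$. They also show
that, for $k\geq2$ and each $x\in\n$, the bilinear form $\xi([x,y])$ on
$T_k\times T_{k-1}^\perp$ has rank at most $2\ell$. In other words, the map
$\xi\mapsto\xi([x,\cdot])$ sends a subspace of $T_k$ of codimension at most
$2\ell$ into $T_{k-1}$. By iteration, for any $x_1,\dots,x_{k-1}\in\n$ the map
\[ T_k\to\n^*,\qquad
\xi\mapsto\xi\big([x_1,[x_2,\dots,[x_{k-1},\,\cdot\,]\dots]]\big) \]
has rank at most $2k\ell$.

Brackets of length $k$ span $\n^k$, so we may regard $T_k$ as a space of
$k$-linear forms on $\n$. By the Jacobi identity, a bracket of $x_1,\dots,x_k$
is a fixed linear combination of the $(k-1)!$ right-nested brackets ending in
any prescribed $x_j$. So Lemma \ref{multi} applies with $r=2\,k!\,\ell$, and
gives $\dim T_k\leq C\ell^k$.

If $\ell<1$, then all the codimensions and ranks above are zero, and so $D=0$,
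which is false. Hence $\ell\geq1$, and
\[ D\leq C\ell^s\leq C(D/\theta)^s,\qquad\text{so that}\qquad
\theta\leq CD^{1-1/s}. \]
For large $C_4$ we have $\dim T_1\leq\ell\leq D/2$. Also
$\sum_{k\geq2}\dim T_k\leq\dim\n^2$. By \eqref{dims} this gives
$D\leq2\dim[G,G]$. Thus $\theta\leq C\kappa$, a contradiction when $C_4$ is
large enough.
\end{proof}

The proof of Theorem \ref{main} is now complete.

\textit{Remark.} Suppose that $s=2$ and that the filtration is the lower central
series, so that $\n=\g$. Let $\kappa_0$ be the largest value of
$\dim G'/\dim(G'/[G',G'])$ over non-trivial rational quotients $G'$. Then
$\kappa$ may be replaced by $\kappa_0$. Indeed, in Lemma \ref{short} we have
$m/b\leq\kappa_0$. In the last proof, the short vectors of $T_1^\perp\cap V_1$,
together with the common kernel in $V_2$ of the short vectors of $T_2$, span a
rational ideal. The quotient by it has dimension at least $\dim T_2-\ell$, and
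its abelianisation has dimension at most $2\ell$. So
$D\leq2\ell+2\ell\kappa_0$, which gives $\theta\leq4C_3\kappa_0$. Conversely,
Proposition \ref{lower} shows that the exponent is at least $\kappa_0$.

\section{Arbitrary polynomial sequences and the lower bound}

We need the Ratner-type theorem \cite[Corollary 1.20]{GT}. Suppose that the
basis is $1/\delta'$-rational and adapted to a filtration of degree $d$ for
which $g$ is polynomial. The theorem partitions $[N]$ into progressions of
length $\gg(\delta')^{O_{m,d}(1)}N$, with common difference
$q_0\ll(\delta')^{-O_{m,d}(1)}$. On each of them the orbit is within $\delta'$,
against Lipschitz functions on $G/\Gamma$, of the invariant measure on a closed
set $xG'y\Gamma/\Gamma$. Here $x\in G$, the element $y$ is rational, and $G'$
is a connected rational subgroup.

\begin{proof}[Proof of Theorem \ref{height}]
Let $R\ll_m\delta^{-O_s(\kappa)}$ be the bound of Corollary \ref{cor}(i) with
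$\delta/2$ in place of $\delta$. Put $\delta'=c\delta/R$, where $c=c(m)$ is so
small that $\delta'\leq\delta/2$ and
$\|e^{2\pi i\eta}\|_{\Lip}\leq1/(2\delta')$ for all horizontal $\eta$ with
$|\eta|\leq R$. The sequence $g$ is polynomial for the filtration
$(G_{(\lceil i/d\rceil)})$, to which our basis is adapted. So we may apply the
Ratner-type theorem.

For at least one of the progressions, the invariant measure on the
corresponding set $Z=xG'y\Gamma/\Gamma$ differs from Haar measure by more than
$\frac\delta2\|F\|_{\Lip}$ on some $F$. The set $Z$ is a nilmanifold of the
connected group $xG'x^{-1}$, so some linear orbit $(a^nz)$ is equidistributed
in $Z$. For all large $N'$ the orbit $(a^nz)_{n\in[N']}$ then fails to be
$\delta/2$-equidistributed in $G/\Gamma$. Apply Corollary \ref{cor}(i) and let
$N'\to\infty$. We obtain a horizontal character with $0<|\eta|\leq R$ and
$\eta(a)\in\Z$. It follows that $e^{2\pi i\eta}$ is constant on $Z$.

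Write the progression as $\{n_0+q_0n:n\in[N_0]\}$, and put
$\phi(n)=\eta(g(n_0+q_0n))$. By the choice of $\delta'$,
\[ |\E_{n\in[N_0]}e^{2\pi i\phi(n)}|\geq1/2. \]
Weyl's theorem, in the form \cite[Proposition 4.3]{GT}, gives an integer
$1\leq k\ll1$ with $\|k\phi\|_{C^\infty[N_0]}\ll1$. So $k\phi$ is the sum of a
constant, an integer-valued polynomial, and a polynomial whose $j$th
coefficient is $O(N_0^{-j})$, all of degree at most $d$. Substitute
$n=(t-n_0)/q_0$ and multiply by $d!\,q_0^d$. The second summand acquires
integer coefficients, and the $j$th coefficient of the third becomes
$O(\delta^{-O_{m,d}(1)}N^{-j})$. The theorem follows with $q=k\,d!\,q_0^d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
In this proof constants may depend on the nilmanifold and on $G'$. Let
$\Gamma'$ be the image of $\Gamma$ in $G'$, and let $X_1',\dots,X'_{m'}$ be a
Mal'cev basis for $G'/\Gamma'$ adapted to the lower central series. For an
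integer $Q\geq2$ put
\[ w=X_1'+QX_2'+\dots+Q^{b-1}X_b'. \]
By Lemma \ref{normalise}, the curve $\exp(tw)\Gamma'$ is closed, with period
$O(1)$ and length $O(Q^{b-1})$. For $0<\tau<1$ its $\tau$-neighbourhood has
measure $O(Q^{b-1}\tau^{m'-1})$. For small $\tau$ we can choose
$Q\asymp\tau^{-(m'-1)/(b-1)}$ so that this measure is at most $1/2$.

Let $F$ be the minimum of $\tau$ and the distance to the curve, pulled back to
$G/\Gamma$. Then $\|F\|_{\Lip}\ll1$ and $\int F\geq\tau/2$. Let $\mathfrak l$ be
the preimage of $\R w$ in $\g$. If $\log a\in\mathfrak l$, then $F$ vanishes on
the orbit $(a^n\Gamma)$. Taking $\tau$ to be a large constant multiple of
$\delta$, we see that no initial segment of this orbit is
$\delta$-equidistributed.

For almost every $\log a\in\mathfrak l$, each horizontal character with
$\eta(a)\in\Q$ vanishes on $\mathfrak l$. A non-trivial such character descends
to $G'$, where its frequency $k\in\Z^b\setminus\{0\}$ satisfies
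$\sum_jk_jQ^{j-1}=0$. The first non-zero $k_j$ is divisible by $Q$, and
therefore $|\eta|\gg Q$.
\end{proof}

\appendix

\section{Facts about lattices and Mal'cev bases}

\textsc{Geometry of numbers.}
We have used the following standard facts; see \cite{Cassels}. The product of
the successive minima of a Euclidean lattice is comparable to its covolume
(Minkowski's second theorem). The covering radius of a lattice, multiplied by
the length of a shortest non-zero vector of its dual, is bounded
(transference). In both statements the constants depend only on the rank. The
covolume of a lattice is the product of the covolumes of a primitive sublattice
and of the quotient by it. The \emph{height} of a rational subspace
$W\subseteq\R^n$ is the covolume $|w_W|$ of its integer points, and it equals
the height of the annihilator of $W$.

\textsc{Normalising the basis.}

\begin{lemma}\label{normalise}
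Let $X_1,\dots,X_m$ be a $Q$-rational Mal'cev basis for $G/\Gamma$, adapted to
a filtration of degree $d$. Let $c_0$ be a common denominator for the
Baker--Campbell--Hausdorff formula up to order $d$. There is a positive integer
$c\ll_{m,d}1$ with the following properties.
\begin{enumerate}
\item[(i)] The structure constants of the basis $cX_1,\dots,cX_m$ lie in
$c_0\Z$ and have size at most $cQ$.
\item[(ii)] The set $\Gamma_0=\exp(\sum_j\Z cX_j)$ is a subgroup of finite
index in $\Gamma$.
\item[(iii)] If $\eta$ is an $i$-horizontal character for $\Gamma_0$, then
$c\eta$ is one for $\Gamma$.
\item[(iv)] If $\|F\|_{\Lip}\leq1$ on $G/\Gamma$, then the lift of $F$ to
$G/\Gamma_0$ has the same mean and satisfies
$|F(\exp(\sum_jv_jcX_j)x)-F(x)|\leq c|v|$ for all $v\in\R^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the free $d$-step nilpotent Lie group on $m$ generators, with the
lattice generated by their exponentials. In Mal'cev coordinates for this
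lattice, the exponential map on the free nilpotent Lie ring is a polynomial
with rational coefficients and no constant term. So for some integer
$c_1=c_1(m,d)$ it maps $c_1$ times that ring into the lattice. Now send the
generators to the $X_j$. If $\Lambda$ denotes the Lie ring generated by the
$X_j$, we obtain $\exp(c_1\Lambda)\subseteq\Gamma$.

For $\gamma\in\Gamma\setminus\{1\}$, the first non-zero coordinate of
$\log\gamma$ equals the first non-zero Mal'cev coordinate of $\gamma$, and so is
an integer. The first non-zero coordinate of any non-zero element of $\Lambda$
thus lies in $c_1^{-1}\Z$. Hence the index of $\sum_j\Z X_j$ in $\Lambda$
divides $c_1^m$, and the original structure constants lie in $c_1^{-m}\Z$.

Take $c=c_0c_1^m$. Then (i) holds, and in the new basis the group law has
integer coefficients. So $\Gamma_0$ is a lattice contained in $\Gamma$, which is
(ii). Modulo $G_{i+1}$, the group $\Gamma_0\cap G_i$ is $c$ times
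$\Gamma\cap G_i$, which gives (iii).

For (iv), recall that the metric on $G$ satisfies
$d(x,y)\leq\|\psi(xy^{-1})\|_\infty$, where $\psi$ is the Mal'cev coordinate
map. The map $\psi\circ\exp$ has the identity as its derivative at $0$.
Subdividing a one-parameter subgroup into short arcs, we get
$d(\exp(\sum_jv_jX_j)x,x)\leq\|v\|_\infty$, and the claim follows.
\end{proof}

\end{document}
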